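# Lefschetz properties of symplectic blow-ups by differentiation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernández, Muñoz and Ugarte proved that the blow-up of $\mathbb{CP}^m$ along an $s$-Lefschetz symplectic submanifold is $(s+2)$-Lefschetz, with a converse for parallelizable submanifolds. We give a short proof that uses only the cohomology ring of the blow-up, a rescaling, and the product rule for derivatives. The same argument bounds the Lefschetz kernels of an arbitrary blow-up. It also gives, for every $s$, manifolds that are $s$-Lefschetz but not $(s+1)$-Lefschetz. An example shows that "parallelizable" in the converse must be understood symplectically.

## 1. Introduction

Manifolds are closed and connected, cohomology is real, and a closed form and its class are denoted by the same letter. For a symplectic manifold $(M^{2n},\omega)$ and $0\le k\le n$, put
$$K^k(M)=\ker\big(\omega^{n-k}\colon H^k(M)\to H^{2n-k}(M)\big).$$
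Put $K^k(M)=0$ for all other $k$. We call $M$ *$s$-Lefschetz* if $K^k(M)=0$ for all $k\le s$. By Poincaré duality this agrees with the definition by surjectivity in [FMU].

Let $i\colon (M^{2n},\omega)\hookrightarrow (Y^{2m},h)$ be a symplectic embedding with $r=m-n\ge2$. Let $X$ be the blow-up of $Y$ along $M$. For small $\epsilon>0$, it carries a symplectic form of class $\Omega_\epsilon=h+\epsilon\nu$, where $-\nu$ is Poincaré dual to the exceptional divisor [Mc].

**Theorem 1.** *Let $Y=\mathbb{CP}^m$.*

**(a)** *If $M$ is $s$-Lefschetz, then $(X,\Omega_\epsilon)$ is $(s+2)$-Lefschetz for all sufficiently small $\epsilon>0$.*

**(b)** *Suppose that the Chern classes of $M$ are polynomials in $\omega$, as happens when $TM$ is trivial as a symplectic vector bundle. If $M$ is not $s$-Lefschetz, then $(X,\Omega_\epsilon)$ is not $(s+2)$-Lefschetz for any $\epsilon$.*

This is the blow-up theorem of Fernández, Muñoz and Ugarte [FMU, Theorem 1.2]. They assume $m\ge 2n+1$ and state (b) for "parallelizable" $M$. Their proof uses that hypothesis to get $c(TM)=1$, so it treats $TM$ as a trivial complex bundle, and (b) covers this case. If only the real bundle $TM$ is assumed trivial, the statement is false (Section 6).

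### Previous proofs

The proof of (a) in [FMU] decomposes $H^*(M)$ into primitive classes, expands the Lefschetz pairing in $\epsilon$ block by block, and evaluates a determinant of binomial coefficients.

Cavalcanti [Ca] proved that $X$ is hard Lefschetz when $Y$ and $M$ are and $m>2n$. He rescales and lets $\epsilon\to0$. He then also needs the primitive decomposition and a binomial determinant.

Iarrobino, Macias Marques, McDaniel, Seceleanu and Watanabe [IMMSW] proved an algebraic analogue by a flat degeneration. They assume that restriction is surjective and that both algebras have the full strong Lefschetz property, so their result does not contain (a). The usual substitute for the determinant in such arguments is the Lefschetz theorem for tensor products (see [HW]). Its standard proof uses the primitive decomposition and the representation theory of $\mathfrak{sl}_2$.

### What is new

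We keep the rescaling of [Ca] and replace everything after it by one observation: *in the limit, the leading coefficient of a class in the Lefschetz kernel lies in a Lefschetz kernel of $M$.* This needs no hypothesis on $M$, and it is proved by differentiating a polynomial. There is no primitive decomposition, determinant, representation theory or division into cases. Part (b) becomes a degree count.

The idea of differentiating a Lefschetz relation comes from Reid, Roberts and Roitman [RRR], who used it for monomial complete intersections.

Sections 2 and 3 contain the whole proof of Theorem 1. The remaining sections are supplements. To my knowledge, three of their results are new:

- a bound on $\dim K^k(X)$ for arbitrary $Y$, $M$ and $r\ge 2$ (Corollary 3);
- examples that are $s$-Lefschetz but not $(s+1)$-Lefschetz for odd $s\ge5$, the cases missing from [FMU] (Corollary 5);
- the counterexample for real parallelizability (Proposition 6).

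For completeness we also prove the other theorem in the introduction of [FMU], on Donaldson submanifolds (Proposition 4).

## 2. The cohomology ring of a blow-up

We recall the standard description ([Mc, Proposition 2.4]; see also [Ca, §1] and [DL, §4.1]). Write $A=H^*(M)$. Let $N$ be the normal bundle of $M$, and put $c_j=c_j(N)$. Let $e\colon E=\mathbb P(N)\hookrightarrow X$ be the exceptional divisor, and put $\zeta=e^*\nu$. Gysin maps are written $i_!$ and $e_!$. For $a\in A$ and $j\ge1$, set $a\nu^j=-e_!(a\zeta^{j-1})$. Then
$$H^*(X)=H^*(Y)\oplus A\nu\oplus\dots\oplus A\nu^{r-1}.\tag{1}$$
Here $H^*(Y)$ is a subring. The other products are given by $y\cdot a\nu^j=(i^*y)a\,\nu^j$, by $a\nu^j\cdot b\nu^l=ab\,\nu^{j+l}$, and by
$$a\nu^r=-ac_1\nu^{r-1}-\dots-ac_{r-1}\nu-i_!a.\tag{2}$$

To check (2), note that the difference of its two sides restricts to $a(\zeta^r+c_1\zeta^{r-1}+\dots+c_r)=0$ on $E$. Integration over the fibres of $E$ shows that the difference also pairs to zero with $H^*(Y)$. It therefore vanishes, by (1) and Poincaré duality.

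## 3. Proof of Theorem 1

Let $t$ be a central indeterminate of cohomological degree $2$.

**Lemma 2.** *Let $p,q\ge0$, and let $f=at^d+(\text{lower powers of }t)\in A[t]$, with $a\neq0$ and $d\le q$. If $t^{q+1}$ divides $(\omega+t)^pf$, then $p-q+2d>0$ and $\omega^{p-q+2d}a=0$.*

*Proof.* Put $g=(\omega+t)^pf$ and differentiate in $t$. The product rule gives
$$(\omega+t)^{p+1}f'=(\omega+t)g'-pg,$$
and the right side is divisible by $t^q$. After $d$ such steps we find that
$$t^{q-d+1}\ \text{ divides }\ (\omega+t)^{p+d}a.$$
This polynomial is nonzero of degree $p+d$ in $t$, so $p+d>q-d$. Its coefficient of $t^{q-d}$ is $\binom{p+d}{q-d}\omega^{p-q+2d}a$, which must vanish. ∎

**Proof of (a).** Consider the graded vector space
$$V=H^*(Y)\oplus At\oplus\dots\oplus At^{r-1}.$$
For $\epsilon>0$, the substitution $t=\epsilon\nu$ identifies $V$ with $H^*(X)$. Multiplication by $\Omega_\epsilon$ becomes the operator
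$$L_\epsilon y=hy+(i^*y)t,\qquad L_\epsilon(at^j)=(\omega+t)at^j,$$
where, by (2), $at^r$ stands for
$$-\epsilon ac_1t^{r-1}-\dots-\epsilon^{r-1}ac_{r-1}t-\epsilon^r i_!a.$$
As $\epsilon\to0$, the operator $L_\epsilon$ tends to the operator $L_0$ given by the same formulas with $t^r=0$. Injectivity is an open condition, so it suffices to show that $L_0^{m-k}$ is injective on $V^k$ for $k\le\min(s+2,m)$.

Suppose that $L_0^{m-k}$ kills $y+tf\in V^k$, where $y\in H^k(Y)$ and $f\in A[t]$ has degree at most $r-2$ in $t$. The component in $H^*(Y)$ gives $h^{m-k}y=0$. Since $Y=\mathbb{CP}^m$, we get $y=0$. The equation now says that $t^{r-1}$ divides $(\omega+t)^{m-k}f$.

If $f\ne0$, let $at^d$ be its leading term. Then $a\in H^l(M)$ with $l=k-2-2d\le s$. Apply Lemma 2 with $p=m-k$ and $q=r-2$. Since $p-q+2d=n-l$, it gives $0\ne a\in K^l(M)$. This contradicts the hypothesis. ∎

**Proof of (b).** Let $R=R(M)\subset A$ be the subalgebra generated by $\omega$ and the Chern classes of $M$. It contains every $c_j$, because $c(N)c(TM)=(1+\omega)^{m+1}$. Choose $0\ne a\in K^k(M)$ with $k\le s$; necessarily $k<n$. By hypothesis $R=\mathbb R[\omega]$, so
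$$aR\ \text{ vanishes in all degrees }\ge 2n-k.\tag{3}$$
In particular, for $u\in aR$ and every $j$ we have $\int_Y h^j\,i_!u=\int_M\omega^ju=0$. Hence $i_!u=0$. By (2), the space
$$W=aR\,\nu\oplus\dots\oplus aR\,\nu^{r-1}$$
is therefore stable under multiplication by $h$ and by $\nu$.

By (3), $W$ vanishes in degrees at least $(2n-k)+2(r-1)=2m-k-2$. The class $\Omega_\epsilon^{m-k-2}\cdot a\nu$ lies in $W$ and has degree $2m-k-2$, so it is zero. Thus $0\ne a\nu\in K^{k+2}(X)$. ∎

## 4. Arbitrary ambient manifolds

**Corollary 3.** *For any $Y$ and $M$ with $r\ge2$, and all sufficiently small $\epsilon>0$,*
$$\dim K^k(X,\Omega_\epsilon)\le\dim K^k(Y)+\sum_{j=1}^{r-1}\dim K^{k-2j}(M).$$

*Proof.* We may assume $0\le k\le m$. By semicontinuity, the left side is at most the dimension of $U=\ker(L_0^{m-k}|_{V^k})$. The map $y+tf\mapsto y$ sends $U$ into $K^k(Y)$. Filter its kernel by the conditions $\deg_t f\le d$, for $0\le d\le r-2$. By Lemma 2, applied as in the proof of (a), the coefficient of $t^d$ embeds the $d$-th graded piece in $K^{k-2-2d}(M)$. ∎

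In particular, Cavalcanti's theorem holds without the restriction $m>2n$.

## 5. Donaldson submanifolds and examples for every $s$

Suppose that $\omega$ is integral. For large integers $\ell$, Donaldson [Do] constructs a symplectic submanifold $\jmath\colon Z^{2n-2}\hookrightarrow M$ that is Poincaré dual to $\ell\omega$ and whose inclusion is $(n-1)$-connected. Thus $\jmath^*$ is bijective in degrees at most $n-2$ and injective in degree $n-1$.

By duality, $\jmath_!\colon H^p(Z)\to H^{p+2}(M)$ is bijective for $p\ge n$. Since $\jmath_!\jmath^*u=\ell\omega u$, we obtain, as in [FM],
$$\jmath^*u=0\iff\omega u=0\qquad(\deg u\ge n).\tag{4}$$
Taking $u=\omega^{n-1-k}a$ with $a\in H^k(M)$ gives
$$K^k(Z)=\jmath^*K^k(M)\cong K^k(M)\qquad(k\le n-2).\tag{5}$$

Let $\Lambda$ be contraction with the Poisson bivector, and let $\delta=[\Lambda,d]$. A form is *harmonic* if it is killed by $d$ and $\delta$. Let $H^*_{\rm hr}$ be the space of classes of harmonic forms.

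**Proposition 4** ([FMU, Theorem 1.1]). *Restriction induces a map $H^p_{\rm hr}(M)\to H^p_{\rm hr}(Z)$ that is bijective for $p\le n-2$ and injective for $p=n-1$. For $n\le p\le2n-2$, the map $\jmath_!$ induces an isomorphism $H^p_{\rm hr}(Z)\cong H^{p+2}_{\rm hr}(M)$.*

*Proof.* This is the argument of [FMU], shortened by using $\jmath_!$. For $k\le n$, put $P^k(M)=\ker(\omega^{n-k+1}|_{H^k(M)})$. We first recall from [Yan, Yam] why
$$H^p_{\rm hr}(M)=\sum_{\substack{k\le\min(p,\,2n-p)\\ k\equiv p\ (2)}}\omega^{(p-k)/2}P^k(M).\tag{6}$$

Write $L=\omega\wedge{}$. The standard identities $[L,d]=[\Lambda,\delta]=0$ and $[L,\delta]=\pm d$ show that $L$ and $\Lambda$ preserve harmonic forms. So the primitive components of a harmonic form, in the pointwise Lefschetz decomposition, are closed. This gives one inclusion in (6).

Conversely, a closed primitive form is harmonic, and every class $[\alpha]\in P^k(M)$ contains one. Indeed, write $\omega^{n-k+1}\alpha=d\beta$. The pointwise Lefschetz isomorphism gives $\beta=\omega^{n-k+1}\gamma$ for some $\gamma$, and then $\alpha-d\gamma$ is primitive. This proves (6).

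By (4), we have $\jmath^*P^k(M)=P^k(Z)$ for $k\le n-2$, and $\jmath^*P^{n-1}(M)\subset P^{n-1}(Z)$. Comparing (6) for $M$ and $Z$ proves the first assertion. For $p\ge n$, the sums for $H^p_{\rm hr}(Z)$ and $H^{p+2}_{\rm hr}(M)$ both run over $k\le 2n-2-p\le n-2$. The bijection $\jmath_!$ matches them term by term. ∎

**Corollary 5.** *For every $s\ge2$ there is a simply connected symplectic manifold of dimension $2(s+2)$ that is $s$-Lefschetz but not $(s+1)$-Lefschetz.*

*Proof.* We iterate blow-ups and then cut down, as in [FMU]. Their obstruction is an odd Betti number, which works only for even $s$. We use (3) instead.

Call a nonzero class $a\in H^k(M)$, with $k<n$, a *witness* if it satisfies (3) for $R=R(M)$. A witness lies in $K^k(M)$.

*Witnesses survive blow-up.* Let $a$ be a witness for $M\subset\mathbb{CP}^m$. The proof of (b) shows that $W$ vanishes in degrees at least $2m-k-2$, and that it is stable under $h$ and under $R\nu^j$ for $j\ge1$. Write $c(TX)=y+\sum_{j=1}^{r-1}b_j\nu^j$ as in (1). Restricting to $E$ gives (compare [GP])
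$$i^*y+\sum_j b_j\zeta^j=c(TM)\,c(N\otimes\mathcal O(1))\,(1-\zeta)\in R[\zeta]=\bigoplus_{j=0}^{r-1}R\zeta^j.$$
By Leray–Hirsch, each $b_j$ lies in $R$. Hence $a\nu\cdot R(X)\subset W$, so $a\nu$ is a witness for $X$.

*Starting points.* We construct integral $s$-Lefschetz manifolds $M_s$ with a witness in degree $s+1$. The first two are quotients of Lie groups with invariant symplectic forms. Their Chern classes vanish, so every nonzero element of $K^k$ is a witness.

Let $M_0$ be the Kodaira–Thurston $4$-manifold [Th]. It has $b_1=3$, so the skew form $\int ab\,\omega$ on $H^1$ is degenerate and $K^1\ne0$.

Let $M_1$ be the $6$-dimensional solvmanifold of [FLS]. It has an invariant coframe $\alpha,\beta,\gamma_1,\gamma_2,\delta_1,\delta_2$ with $d\alpha=d\beta=0$ and
$$d\gamma_1=-\alpha\gamma_1-\beta\delta_1,\quad d\gamma_2=\alpha\gamma_2-\beta\delta_2,\quad d\delta_1=-\alpha\delta_1,\quad d\delta_2=\alpha\delta_2.$$
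Its $H^1$ has basis $\alpha,\beta$. Its $H^2$ has basis $\alpha\beta$, $\delta_1\delta_2$ and $\eta=\gamma_1\delta_2+\gamma_2\delta_1$. The symplectic form $\alpha\beta+\eta$ is $1$-Lefschetz because $\alpha\beta\eta^2\neq0$. So is a nearby invariant form with rational class, which we rescale to be integral. The class $\delta_1\delta_2$ annihilates $H^2$, because $\alpha\beta\delta_1\delta_2=d(\alpha\gamma_1\delta_2)$. Hence it lies in $K^2$.

*Induction.* An integral symplectic $2n$-manifold embeds symplectically in $\mathbb{CP}^{2n+1}$ [Gr, Ti]. Let $M_{s+2}$ be the blow-up along $M_s$, with $\epsilon$ small and rational and the form rescaled to be integral. It is simply connected [Mc] and has dimension at least $2(s+4)$. It is $(s+2)$-Lefschetz by Theorem 1(a), and it has a witness in degree $s+3$.

Finally, for $s\ge2$, take successive Donaldson submanifolds of $M_s$ down to dimension $2(s+2)$. This preserves simple connectivity. By (5), it also preserves $K^k$ for $k\le s+1$. ∎

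## 6. Real parallelizability is not enough in (b)

**Proposition 6.** *There is an integral symplectic $8$-manifold $M$ with trivial real tangent bundle that is not $2$-Lefschetz and has the following property. For every symplectic embedding $M\subset\mathbb{CP}^m$ with $m\ge9$, the blow-up is $4$-Lefschetz for all small $\epsilon>0$.*

*Proof.* We use a sphere bundle of the kind studied by Cho [Ch].

*Construction.* Let $e_1,f_1$ and $e_2,f_2$ be standard bases of two orthogonal hyperbolic planes in the K3 lattice. The classes $\beta=2(e_1+6f_1)$ and $\lambda=2(e_2+6f_2)$ are orthogonal, and both have square $48$. By surjectivity of the period map [Hu], some K3 surface $S$ has a holomorphic $2$-form $\beta+\sqrt{-1}\,\lambda$ with these classes. The forms $\beta+z\lambda$, for $z\in\mathbb R$, are symplectic. They have $c_1=0$, since the structure group $SL_2(\mathbb C)$ of $TS$ preserves them.

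Take a Hermitian line bundle $\mathcal L\to S$ whose circle bundle has a connection form $\theta$ with fibre integral $1$ and $d\theta=\lambda$. Let $B$ be the unit sphere bundle of $\mathcal L\oplus\mathbb R$, with height function $z$. The form $\xi=d(z\theta)$ extends smoothly over the poles, and
$$\sigma=\beta+\xi=(\beta+z\lambda)+dz\wedge\theta$$
is symplectic.

The class $\xi$ equals the Euler class of the vertical tangent bundle, because both have fibre integral $2$ and each restricts to opposite classes on the two polar sections. Thus $\sigma$ is integral and $c_1(B)=\xi$. Since $\xi^2-\lambda^2=d\big((z^2-1)\theta\wedge\lambda\big)$, we have
$$H^*(B)=H^*(S)[\xi]/(\xi^2-\beta^2).$$
Let $M=B\times T^2$ and $\omega=\sigma+\tau$, where $\tau$ is an area form on $T^2$ of area $1$.

*The real bundle $TM$ is trivial.* The real bundle $TS\oplus\mathcal L$ is spin and has $p_1=-48+48=0$. The only obstruction to its stable triviality is $p_1/2\in H^4(S;\mathbb Z)=\mathbb Z$, so it is stably trivial. Now $TB\oplus\mathbb R$ is the pullback of $TS\oplus\mathcal L\oplus\mathbb R$. It is therefore stably trivial, and hence trivial because its rank exceeds $\dim B$. So $TM$ is trivial.

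*Lefschetz kernels of $M$.* Since $H^1(M)=H^1(T^2)$ and $\sigma^3\ne0$, the manifold $M$ is $1$-Lefschetz. For $u\in H^2(B)$ and $c\in\mathbb R$,
$$\omega^2(u+c\tau)=\sigma^2u+(2\sigma u+c\sigma^2)\tau.$$
This vanishes exactly when $c=0$ and $\sigma u=0$. The presentation of $H^*(B)$ then gives $K^2(M)=\mathbb Ra$, where $a=\beta-\xi$. So $M$ is not $2$-Lefschetz. Using $c_1(N)=(m+1)\omega-\xi$ and $a\sigma=0$, we also find
$$\int_Ma^2\omega\,c_1(N)=-\int_Ba^2\xi=-2\int_B\beta^2\xi=-192.\tag{7}$$

*The blow-up is $4$-Lefschetz.* It is $3$-Lefschetz by Theorem 1(a). Here $r=m-4$, and the proof of (a) shows that $\ker(L_0^r|_{V^4})\subset\mathbb R\,at$.

Suppose that $K^4(X,\Omega_\epsilon)\neq0$ along a sequence $\epsilon\to0$. After normalizing and passing to a subsequence, we obtain vectors
$$x_\epsilon=\mu_\epsilon h^2+b_\epsilon t+\rho_\epsilon t^2\in\ker L_\epsilon^r,\qquad x_\epsilon\to at\ \text{ in }V^4.$$
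Substitute $t=\epsilon\nu$, multiply the kernel equation by $a\nu$, and use $a\omega^2=0$. In $H^{2m}(X)$ this gives
$$0=a\nu\cdot\Omega_\epsilon^{\,r}x_\epsilon=r\epsilon^{r}\,ab_\epsilon\omega\,\nu^{r+1}+O(\epsilon^{r+1}).$$
Dividing by $\epsilon^r$ and passing to the limit, we get $a^2\omega\,\nu^{r+1}=0$.

On the other hand, for $u\in H^6(M)$, two applications of (2) give $u\nu^{r+1}=-uc_1\nu^r=i_!(uc_1)$, the other terms vanishing for degree reasons. By (7), $\int_Xa^2\omega\,\nu^{r+1}=-192$. This is a contradiction. ∎

## References

[Ca] G. R. Cavalcanti, *The Lefschetz property, formality and blowing up in symplectic geometry*, Trans. Amer. Math. Soc. 359 (2007); arXiv:math/0403067.

[Ch] Y. Cho, *Hard Lefschetz property of symplectic structures on compact Kähler manifolds*, arXiv:1403.1418.

[DL] H. Duan and B. Li, *Topology of blow-ups and enumerative geometry*, arXiv:0906.4152.

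[Do] S. K. Donaldson, *Symplectic submanifolds and almost-complex geometry*, J. Differential Geom. 44 (1996).

[FLS] M. Fernández, M. de León and M. Saralegui, *A six dimensional compact symplectic solvmanifold without Kähler structures*, Osaka J. Math. 33 (1996).

[FM] M. Fernández and V. Muñoz, *Formality of Donaldson submanifolds*, Math. Z. 250 (2005); arXiv:math/0211017.

[FMU] M. Fernández, V. Muñoz and L. Ugarte, *Weakly Lefschetz symplectic manifolds*, arXiv:math/0404479. Statements and numbering refer to the version dated February 8, 2005.

[GP] H. Geiges and F. Pasquotto, *A formula for the Chern classes of symplectic blow-ups*, J. London Math. Soc. 76 (2007); arXiv:math/0601547.

[Gr] M. Gromov, *Partial Differential Relations*, Springer, 1986.

[Hu] D. Huybrechts, *Lectures on K3 Surfaces*, Cambridge University Press, 2016.

[HW] T. Harima and J. Watanabe, *The strong Lefschetz property for Artinian algebras with non-standard grading*, arXiv:math/0702444.

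[IMMSW] A. Iarrobino, P. Macias Marques, C. McDaniel, A. Seceleanu and J. Watanabe, *Cohomological blow ups of graded Artinian Gorenstein algebras along surjective maps*, arXiv:2109.05065.

[Mc] D. McDuff, *Examples of simply-connected symplectic non-Kählerian manifolds*, J. Differential Geom. 20 (1984).

[RRR] L. Reid, L. G. Roberts and M. Roitman, *On complete intersections and their Hilbert functions*, Canad. Math. Bull. 34 (1991).

[Th] W. P. Thurston, *Some simple examples of symplectic manifolds*, Proc. Amer. Math. Soc. 55 (1976).

[Ti] D. Tischler, *Closed 2-forms and an embedding theorem for symplectic manifolds*, J. Differential Geom. 12 (1977).

[Yam] T. Yamada, *Harmonic cohomology groups on compact symplectic nilmanifolds*, Osaka J. Math. 39 (2002).

[Yan] D. Yan, *Hodge structure on symplectic manifolds*, Adv. Math. 120 (1996).
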